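\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[$L^2$-$\dq$-cohomology by logarithmic weights]
{$L^2$-$\dq$-cohomology of compact complex spaces by logarithmic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25, 32C35, 32W05}
\keywords{$L^2$-estimates, singular complex spaces, canonical sheaves.}

\begin{document}

\begin{abstract}
Two theorems of Ruppenthal express the $L^2$-$\dq$-cohomology of $(n,q)$-forms
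on a compact Hermitian space of pure dimension $n$ through a resolution of
singularities. One concerns the maximal extension of $\dq$ and arbitrary
singularities, the other the minimal extension and isolated singularities.
We give short proofs of both in full generality. The only existence theorem for
$\dq$ that we quote is the H\"ormander-Demailly estimate on Stein manifolds.
The argument also gives an explicit formula for the canonical sheaf with
Dirichlet boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold, the estimates of H\"ormander \cite{Hoe} and
Andreotti-Vesentini \cite{AV} allow one to compute Dolbeault cohomology with
square-integrable forms. On the regular part $X^*=X\setminus\Sing X$ of a
singular space the metric is incomplete, and the result depends on the closed
extension of $\dq$ that is chosen. The extreme choices are the operator
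$\dq_{max}$ in the sense of distributions and the graph closure $\dq_{min}$ of
$\dq$ on smooth forms compactly supported in $X^*$. We write $H^{p,q}_{max}$ and
$H^{p,q}_{min}$ for their cohomology groups.

In their work on MacPherson's conjecture, Pardon and Stern \cite{PS} compared
such groups, for a projective variety, with the cohomology of a resolution.
Ruppenthal \cite{R1} extended the comparison to Hermitian complex spaces. These
are reduced spaces with a metric $h$ on $X^*$ that is induced, near each point
of $X$, by a Hermitian metric of an ambient manifold. The first main result of
\cite{R1} is:

\begin{thm}[Ruppenthal \cite{R1}, Theorem 1.5]\label{thm:A}
Let $\pi:M\to X$ be an arbitrary resolution of a compact Hermitian space of pure
dimension $n$, and $L$ a Hermitian holomorphic line bundle on $M$. Suppose that
$X$ is covered by open sets $U$ such that $L$ is semi-positive on $\pi^{-1}(U)$.
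Then, for $0\leq q\leq n$, pulling back forms gives an isomorphism
$$\pi^*: H^{n,q}_{max}(X^*,L)\overset{\cong}{\longrightarrow}H^{n,q}(M,L).$$
\end{thm}

A resolution is a proper modification with $M$ smooth which is biholomorphic
over $X^*$. It need not be projective or K\"ahler. We identify $X^*$ with
$M\setminus E$, where $E$ is the exceptional set, so $L$ is also a bundle on $X^*$.

Call a resolution \emph{good} if the ideal of $\Sing X$ generates an invertible
ideal $\OO(-Z)$ on $M$, and $E=|Z|$ has smooth components with normal crossings.
These are the resolutions used for the second main result of \cite{R1}:

\begin{thm}[Ruppenthal \cite{R1}, Theorem 1.11]\label{thm:B}
Suppose that the compact Hermitian space $X$ of pure dimension $n$ has isolated
singularities. For a suitable good resolution $\pi:M\to X$ and a suitable divisor
$D\geq Z-|Z|$ supported on $E$, there are exact sequences
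$$0\to H^{n,q}_{min}(X^*)\overset{i}{\longrightarrow}H^q\big(M,\KK_M(-D)\big)
\longrightarrow\Gamma(X,\mathcal{R}^q)\to 0,\qquad 0\leq q\leq n,$$
where $\mathcal{R}^0=0$ and $\mathcal{R}^q=R^q\pi_*\big(\KK_M(-D)\big)$ for $q>0$.
Any good resolution in which no three components of $E$ meet is suitable with
$D=Z-|Z|$, and in that case $i$ is given by pulling back forms.
\end{thm}

Here $\KK_M$ is the canonical sheaf and $\KK_M(-D)=\KK_M\otimes\OO(-D)$.
The corresponding statements on $(0,q)$-forms are obtained from these two by
duality, see \cite{R1}.

\medskip
The known proofs of Theorem \ref{thm:A} have two halves: local solvability of
$\dq$ on $X$, and the vanishing of $R^q\pi_*(\KK_M\otimes L)$ for $q>0$.
In \cite{PS} and \cite{R1}, the first half rests on a Donnelly-Fefferman estimate
for a sequence of complete metrics. Shentu and Zhao \cite{SZ}, whose proof is the
shortest we know, saw that it follows at once from Demailly's form of
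H\"ormander's estimate. The second half is imported, in \cite{R1} from Takegoshi
\cite{Ta} and in \cite{SZ} from Matsumura's work on injectivity theorems
\cite{Ma}. Those results are proved on K\"ahler manifolds, and a general
resolution needs a further reduction by Hironaka's Chow lemma (see \cite{R0},
Section 4).

We show that the observation of Shentu and Zhao gives the second half as well.
For a potential $\psi=|z|^2+\varepsilon\log|g|^2$, the $L^2$-complex with metric
$i\partial\dq\psi$ and weight $e^{-\psi}$ is a fine resolution of
$\KK_M\otimes L$ upstairs. Its direct image is a complex of the same kind
downstairs, so it is exact for the same reason. Thus Theorem \ref{thm:A} comes
from three applications of one lemma. No relative vanishing theorem, harmonic
theory or smooth K\"ahler model is needed.

Small multiples of a singular weight are familiar from applications of Nadel's
theorem \cite{Na}; see \cite{Wa} for their recent use on resolutions. Computing
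sheaf cohomology with $L^2$-forms on a Zariski open set is also a known
technique, used in \cite{Ma} for metrics with bounded potentials.

The proof of Theorem \ref{thm:B} in \cite{R1} studies the sheaf $\KK_X^s$ of
holomorphic $n$-forms that lie locally in $\Dom\dq_{min}$. It uses duality for
mixed boundary conditions, the solvability theorems of
Forn{\ae}ss-{\O}vrelid-Vassiliadou \cite{FOV}, a pairing of {\O}vrelid-Vassiliadou
\cite{OV} to show that $\KK_X^s$ is coherent, and a theorem of Rossi to produce
$D$. The coherence step was recently shortened in \cite{R3}. We replace all of
these tools by the weight $\log|z|^2$ and a direct computation:

\begin{thm}\label{thm:Ks}
Let $X$ be as in Theorem \ref{thm:B} and $\pi:M\to X$ any good resolution. Let
$\mathcal{I}_T$ be the ideal sheaf of the set $T$ of points lying on at least
three components of $E$. Then
$$\KK_X^s=\pi_*\big(\mathcal{I}_T\cdot\KK_M(E-Z)\big).$$
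\end{thm}

For $T=\emptyset$ this is in \cite{R1}. The general formula appears to be new.
It was conjectured in \cite{R2} that $\KK_X^s=\pi_*\KK_M(E-Z)$ always holds, but
the factor $\mathcal{I}_T$ cannot be dropped (Remark \ref{rem:example}).

\medskip
Section \ref{sec:prelim} states the classical results that we use.
Theorem \ref{thm:A} is proved in Section \ref{sec:A}. Section \ref{sec:min}
treats local solvability for $\dq_{min}$, and Section \ref{sec:B} contains the
proofs of Theorems \ref{thm:Ks} and \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

All spaces are reduced and of pure dimension $n\geq1$. A \emph{small ball} about
$a\in X$ is a set $U=X\cap\{|z|<c\}$, with $c$ small, in a local embedding
$X\subset\C^N$ with $a=0$. It is Stein, and $h\sim i\partial\dq|z|^2$ on $U^*$.
Smooth functions on $X$ are local restrictions of smooth functions on $\C^N$.

\subsection{Square-integrable $(n,q)$-forms}
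Let $\omega,\omega'$ be Hermitian metrics and $u$ an $(n,q)$-form. Diagonalizing
$\omega'$ with respect to $\omega$ shows that, at each point,
\begin{equation}\label{eq:mono}
\omega\leq c\,\omega'\quad\Longrightarrow\quad
|u|^2_{\omega'}\,dV_{\omega'}\leq c^q\,|u|^2_\omega\,dV_\omega .
\end{equation}
For $q=0$, the density $|u|^2dV$ is independent of the metric.

We also use the \emph{extension lemma} (\cite{De2}, Lemma VIII.7.3): if $u,f$ are
$L^2_{loc}$-forms on a manifold and $\dq u=f$ outside a nowhere dense analytic
set, then $\dq u=f$ everywhere.

\subsection{The H\"ormander-Demailly estimate}
Let $Y$ be a complex space and $A\supset\Sing Y$ a nowhere dense analytic subset.
On $Y\setminus A$, let $\omega$ be a Hermitian metric, $L$ a Hermitian holomorphic
line bundle and $\psi$ a smooth real function.

\begin{thm}\label{thm:HD}
Suppose that $Y$ is Stein, $\omega$ is K\"ahler, $L$ is semi-positive and $\psi$
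is plurisubharmonic. Let $1\leq q\leq n$, and let the sum of the $q$ smallest
eigenvalues of $i\partial\dq\psi$ with respect to $\omega$ be at least $\lambda$,
a positive continuous function. Then every $\dq$-closed $L$-valued $(n,q)$-form
$f$ on $Y\setminus A$ can be written as $f=\dq u$ with
$$\int_{Y\setminus A}|u|^2_\omega\, e^{-\psi}dV_\omega\leq
\int_{Y\setminus A}\lambda^{-1}|f|^2_\omega\, e^{-\psi}dV_\omega,$$
provided that the right-hand side is finite.
\end{thm}

This is \cite{De1}, Th\'eor\`eme 4.1, or \cite{De2}, Theorem VIII.6.1, where the
manifold has to admit some complete K\"ahler metric but $\omega$ may be
incomplete. To obtain the form above, remove from $Y$ the zero set of a
holomorphic function that vanishes on $A$ and on no component of $Y$. This leaves
a Stein manifold. Solve on an exhausting sequence of relatively compact Stein
open subsets, take a weak limit, and apply the extension lemma.

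\subsection{Weighted $L^2$-complexes}
For $Y,A,\omega,L,\psi$ as at the beginning of the previous subsection, define a
sheaf $\CC_Y^q(L,\omega,\psi)$ on $Y$ as follows. Its sections over $W$ are the
$L$-valued $(n,q)$-forms $u$ on $W\setminus A$ such that
$$\int_{K\setminus A}\big(|u|^2_\omega+|\dq u|_\omega^2\big)e^{-\psi}dV_\omega<\infty
\quad\text{for all compact }K\subset W,$$
with $\dq$ taken in the sense of distributions on $W\setminus A$. If the
differentials of smooth functions on $Y$ are $\omega$-bounded locally on $Y$,
these sheaves admit partitions of unity and so are fine.

\begin{lem}\label{lem:exact}
If $L$ is semi-positive and $\omega=i\partial\dq\psi$, then the complex
$\CC_Y^*(L,\omega,\psi)$ is exact in positive degrees.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:HD}, with $\lambda=1$, on a Stein neighborhood that is
relatively compact in the domain of the given form.
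\end{proof}

We abbreviate $\CC_X^*(L)=\CC_X^*(L,h,0)$, where $A=\Sing X$. We fix a Hermitian
metric $\sigma$ on $M$ and put $\CC_M^*(L)=\CC_M^*(L,\sigma,0)$, where
$A=\emptyset$. For every line bundle $L$ on $M$, the latter is the usual fine
$L^2_{loc}$-Dolbeault resolution of $\KK_M\otimes L$.

\subsection{Modifications}\label{ssec:mod}
Good resolutions exist, and a coherent ideal can be made invertible with normal
crossings by blowing up over its zero set (\cite{Hi1}, \cite{BM}). The
Grauert-Riemenschneider sheaf $\KK_X=\pi_*\KK_M$ is coherent by Grauert's direct
image theorem \cite{Gr}.

Hironaka's Chow lemma (\cite{Hi2}, Corollary 2) says that a proper modification
is dominated by a locally finite sequence of blow-ups. Locally on the base, such
a sequence is a single blow-up \cite{HR}. Explicitly:

\begin{thm}[Hironaka]\label{thm:chow}
Let $\pi:M\to X$ be a proper modification and $a\in X$. On a small ball $U$ about
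$a$ there is a holomorphic map $g=(g_0,\dots,g_m)$ with nowhere dense zero set and
the following property. If $U'\subset U\times\mathbb{P}^m$ is the closure of the
graph of $[g_0:\dots:g_m]$, then the projection $U'\to U$ equals $\pi\circ\mu$
for a holomorphic map $\mu:U'\to M$.
\end{thm}

If $\pi$ is itself the blow-up of an ideal, one simply takes local generators of
that ideal for $g$.

\section{$L^2$-resolutions on $X$ and on $M$}\label{sec:A}

Let $X$, $\pi$ and $L$ be as in Theorem \ref{thm:A}. Since $\pi$ is proper, any
two smooth metrics on $L$ are equivalent over a small ball. In local arguments we
use a semi-positive one.

\subsection{The potential $|z|^2$}
The following lemma is proved as in \cite{SZ}.

\begin{lem}\label{lem:X}
$\CC_X^*(L)$ is a fine resolution of $\pi_*(\KK_M\otimes L)$.
\end{lem}

\begin{proof}
The sheaves are fine because $h$ is induced by ambient metrics. On a small ball
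$U$, the complex equals $\CC_U^*(L,i\partial\dq|z|^2,|z|^2)$, so
Lemma \ref{lem:exact} gives exactness in positive degrees. The kernel in degree
$0$ is $\pi_*(\KK_M\otimes L)$ by the extension lemma, since square-integrability
of $(n,0)$-forms does not depend on the metric.
\end{proof}

\subsection{The potential $|z|^2+\varepsilon\log|g|^2$}
Next we prove the relative vanishing theorem of Grauert-Riemenschneider \cite{GR}
and Takegoshi \cite{Ta} in our situation.

\begin{thm}\label{thm:van}
$R^q\pi_*(\KK_M\otimes L)=0$ for $q>0$.
\end{thm}

\begin{proof}
Take $U$, $g$ and $\mu$ from Theorem \ref{thm:chow}. Put $V=\pi^{-1}(U)$ and
$A=\Sing U\cup\{g=0\}$. On $U\setminus A=V\setminus\pi^{-1}(A)$ let
$$\psi=|z|^2+\varepsilon\log|g|^2,\qquad\omega=i\partial\dq\psi .$$
After shrinking $U$ and fixing $\varepsilon>0$ small enough, we have:
\begin{itemize}
\item[(i)] $\sigma\lesssim\omega$;
\item[(ii)] $e^{-\psi}$ is integrable on $(V,\sigma)$ and bounded below by a
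positive constant.
\end{itemize}
Indeed, $\omega$ is the restriction to the graph of $[g]$ of a K\"ahler metric on
$\C^N\times\mathbb{P}^m$. The map $\mu$ extends holomorphically to this manifold
near each point of $U'$, and $U'\to U$ is proper. This gives (i). For (ii), recall
that a small negative power of the modulus of a non-zero holomorphic germ is
integrable, by Weierstrass preparation. Apply this to $g\circ\pi$ along the
compact set $\pi^{-1}(a)$.

Consider the complex $\CC_V^*(L,\omega,\psi)$. It is fine by (i), and exact in
positive degrees by Lemma \ref{lem:exact} for $Y=V$. Its kernel in degree $0$ is
$\KK_M\otimes L$, by (ii) and the extension lemma. So the sheaves
$R^q\pi_*(\KK_M\otimes L)|_U$ are the cohomology sheaves of its direct image.
As $\pi$ is proper,
$$\pi_*\,\CC_V^*(L,\omega,\psi)=\CC_U^*(L,\omega,\psi),$$
and this is exact in positive degrees by Lemma \ref{lem:exact} for $Y=U$.
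\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We have $\pi^*h\lesssim\sigma$. By \eqref{eq:mono} and the extension lemma,
pulling back forms is therefore a morphism of complexes
$$\pi^*:\CC_X^*(L)\longrightarrow\pi_*\,\CC_M^*(L).$$
By Lemma \ref{lem:X} and Theorem \ref{thm:van}, both sides are fine resolutions
of $\pi_*(\KK_M\otimes L)$, and $\pi^*$ is the identity on this sheaf. So $\pi^*$
induces an isomorphism on the cohomology of global sections. Since $X$ is
compact, that cohomology is $H^{n,q}_{max}(X^*,L)$ on the left and $H^{n,q}(M,L)$
on the right.\qed

\section{The minimal extension at isolated singularities}\label{sec:min}

From now on $X$ is compact with isolated singularities and $L$ is trivial. On a
small ball about a singular point $a$ we write $r=|z|$.

\subsection{The sheaves $\FF^q$}
Let $\FF^q\subset\CC_X^q$ be the sheaf of germs of global $(n,q)$-forms in
$\Dom\dq_{min}$. This domain is stable under $\dq$ and under multiplication by
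smooth functions on $X$. Hence $\FF^*$ is a complex of fine sheaves, and
$\Gamma(X,\FF^q)=\Dom\dq_{min}$ by a partition of unity. By mollification, a form
in $\Dom\dq_{max}$ that vanishes near $\Sing X$ lies in $\Dom\dq_{min}$. In
particular, $\FF^*=\CC_X^*$ on $X^*$. As in \cite{R1}, put
$$\KK_X^s=\ker\big(\dq:\FF^0\to\FF^1\big)\subset\KK_X .$$
The next lemma is the usual logarithmic cut-off (cf.\ \cite{PS}, \cite{R1}).

\begin{lem}\label{lem:cut}
A germ $u\in\CC^q_{X,a}$ belongs to $\FF^q_a$ if
$$\int_{\delta^2<r<\delta}r^{-2}|u|^2\,dV=O(\log^2\delta)\quad\text{as }\delta\to0.$$
This holds in particular if $u/r$ is square-integrable.
\end{lem}

\begin{proof}
We may assume that $u$ is globally defined and supported near $a$. Take a smooth
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The
function $\chi_\delta=\chi(\log r/\log\delta)$ vanishes near $a$. Its differential
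is $O\big(1/(r|\log\delta|)\big)$ and vanishes unless $\delta^2<r<\delta$. So the
forms $\chi_\delta u\in\Dom\dq_{min}$ are bounded in the graph norm, and they tend
to $u$ in $L^2$. The claim follows because the graph of $\dq_{min}$ is weakly
closed.
\end{proof}

\subsection{The weight $\log|z|^2$ and local solvability}
The following statement is Theorem 1.9 of \cite{R1}. The estimate \eqref{eq:gain}
in its proof takes the place of a similar one, with a logarithmic loss, from
\cite{FOV}.

\begin{thm}\label{thm:F}
$\FF^*$ is a fine resolution of $\KK_X^s$. Hence
$H^{n,q}_{min}(X^*)\cong H^q(X,\KK_X^s)$.
\end{thm}

\begin{proof}
Only singular points need attention. Let $f\in\Dom\dq_{min}$ be an $(n,q)$-form,
$q\geq1$, which is closed on a small ball $U$ about $a\in\Sing X$. Norms are taken
on $U^*$ with respect to $\omega=i\partial\dq r^2$. The form
$$i\partial\dq\log r^2=r^{-2}\omega-r^{-4}\,i\partial r^2\wedge\dq r^2$$
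is semi-positive, and at least $n-1$ of its eigenvalues equal $r^{-2}$. Apply
Theorem \ref{thm:HD} with $\psi=\log r^2$ and $\lambda=r^{-2}$. For every closed
$(n,k)$-form $\alpha\in L^2$ with $k\geq2$, it gives a form $u$ with
\begin{equation}\label{eq:gain}
\dq u=\alpha,\qquad\|u/r\|\leq\|\alpha\| .
\end{equation}
By Lemma \ref{lem:cut}, this settles the case $q\geq2$.

Let $q=1$. Let $H$ be the Hilbert space of $(n,0)$-forms $u$ on $U^*$ with
$u,\dq u\in L^2$, and $H_0$ the subspace of forms with germ in $\FF_a^0$. It is
closed, because the condition means that $\chi u\in\Dom\dq_{min}$ for a fixed
cut-off function $\chi$ equal to $1$ near $a$. We show that $f$ lies in the
closure of $\dq H_0$ and that $\dq H_0$ is closed.

Choose smooth forms $f_j$, compactly supported in $X^*$, with $\|f_j-f\|\to0$ and
$\|\dq f_j\|\to0$. By \eqref{eq:gain} there are $v_j$ with $\dq v_j=\dq f_j$ and
$\|v_j/r\|\to0$ (take $v_j=0$ if $n=1$). The forms $f_j-v_j$ are closed, tend to
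$f$, and satisfy $(f_j-v_j)/r\in L^2$. Theorem \ref{thm:HD} with
$\psi=r^2+\log r^2$ and $\lambda=1$ gives $f_j-v_j=\dq u_j$ with $u_j/r\in L^2$.
By Lemma \ref{lem:cut}, $u_j\in H_0$.

By Theorem \ref{thm:HD} with $\psi=r^2$, the operator $\dq$ maps $H$ onto the
Hilbert space of closed $L^2$-forms of degree $(n,1)$. Let $N$ be its kernel.
Taking germs embeds $N/(N\cap H_0)$ in $\KK_{X,a}/\KK^s_{X,a}$. This space has
finite dimension, because $\KK_{X,a}$ is finitely generated and
$\mathfrak{m}_a\KK_{X,a}\subset\KK^s_{X,a}$ by Lemma \ref{lem:cut} (as noted in
\cite{R3}). So $H_0+N$ is closed in $H$, and $\dq H_0$ is closed by the open
mapping theorem.
\end{proof}

\section{The sheaf $\KK_X^s$ on a resolution}\label{sec:B}

\subsection{Comparison with a cylindrical metric}
Let $\pi:M\to X$ be a good resolution and $p\in E$. Choose coordinates $w$
centered at $p$, defined near the closure of the unit polydisc $\Delta$, in which
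$E=\{w_1\cdots w_d=0\}$ and $Z$ is the divisor of $s=w_1^{k_1}\cdots w_d^{k_d}$.
By rescaling, $\Delta$ can be made an arbitrarily small neighborhood of $p$. Put
$$\Omega=\frac{dw_1\wedge\dots\wedge dw_n}{w_1\cdots w_d},\qquad
\tau=\sum_{l\leq d}\frac{i\,dw_l\wedge d\overline{w}_l}{|w_l|^2}
+\sum_{l>d}i\,dw_l\wedge d\overline{w}_l .$$
Then $s\Omega$ generates $\KK_M(E-Z)$. The functions $z_\nu\circ\pi$ generate the
ideal $(s)$, and $ds/s$ is $\tau$-bounded. Hence $r\sim|s|$ and
$\pi^*h\lesssim|s|^2\tau$ on $\Delta\setminus E$.

Write an $(n,q)$-form as $u=s\Omega\wedge v$, where $v$ is a $(0,q)$-form. Then
\begin{equation}\label{eq:cyl}
|v|^2_\sigma\,dV_\sigma\lesssim|v|_\tau^2\,dV_\tau\lesssim|u|_h^2\,dV_h
\qquad\text{if }q\geq1.
\end{equation}
The first inequality holds because $|w_l|<1$. The second is \eqref{eq:mono} with
$c\sim|s|^2$, combined with $|u|_\tau\sim|s||v|_\tau$. From this we recover the
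inclusion of \cite{R1}, Lemma 6.2:

\begin{lem}\label{lem:incl}
Pulling back forms is a morphism $\FF^*\to\pi_*\,\CC_M^*\big(\OO(E-Z)\big)$.
\end{lem}

\begin{proof}
Let $u\in\Dom\dq_{min}$, and $u=s\Omega\wedge v$ on $\Delta\setminus E$. By the
extension lemma, it suffices to show that $v$ and $\dq v$ are in
$L^2_{loc}(\Delta)$. This follows from \eqref{eq:cyl}, except for $v$ itself when
$q=0$.

In that case, approximate $u$ in the graph norm by smooth forms $u_j$ compactly
supported in $X^*$, and write $u_j=v_js\Omega$. By \eqref{eq:cyl}, $\dq v_j$
converges in $L^2(\Delta)$. By Theorem \ref{thm:HD}, so do the solutions $b_j$ of
$\dq b_j=\dq v_j$ of minimal norm. The holomorphic functions $v_j-b_j$ converge
in $L^2_{loc}(\Delta\setminus E)$, hence uniformly on each torus
$|w_1|=\dots=|w_n|=c$ with $0<c<1$. By the maximum principle they converge locally
uniformly on $\Delta$. Thus $v\in L^2_{loc}(\Delta)$.
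\end{proof}

\subsection{Proof of Theorem \ref{thm:Ks}}
Lemma \ref{lem:incl} gives $\KK_X^s\subset\pi_*\KK_M(E-Z)$. Let $\phi$ be a germ
of the latter sheaf at $a\in\Sing X$. In a small chart about any
$p\in\pi^{-1}(a)$ we have $\phi=v\,s\Omega$, with $v$ holomorphic near
$\overline{\Delta}$. We must show that $\phi\in\KK^s_{X,a}$ exactly if these
functions $v$ vanish on $T$.

Suppose that they do. Then each monomial in the Taylor series of $v$ is divisible
by all but at most two of $w_1,\dots,w_d$, and therefore
$$r^{-2}|\phi|^2dV\sim\frac{|v|^2\,dV_\sigma}{|w_1\cdots w_d|^2}\lesssim
\sum_{\substack{I\subset\{1,\dots,d\}\\ |I|\leq2}}\
\frac{dV_\sigma}{\prod_{l\in I}|w_l|^2}.$$
On $\{r>\delta^2\}$ we have $|w_l|\gtrsim\delta^2$ for all $l\leq d$. So the
integral over $\Delta\cap\{r>\delta^2\}$ is $O(\log^2\delta)$. Finitely many
charts cover $\pi^{-1}(a)$, and Lemma \ref{lem:cut} gives $\phi\in\KK^s_{X,a}$.

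Conversely, let $\phi\in\KK^s_{X,a}$ and $p\in T$, so that $d\geq3$. For $\Delta$
small enough, $\phi$ agrees on $\Delta\setminus E$ with a form in
$\Dom\dq_{min}$. Approximate this form by $u_j=v_js\Omega$ as above. Since
$\dq\phi=0$, \eqref{eq:cyl} gives $\int_\Delta|\dq v_j|^2_\tau dV_\tau\to0$.

For $l\leq d$ write $w_l=e^{-t_l+i\theta_l}$, so that $\tau$ is Euclidean in
$(t,\theta,w_{d+1},\dots,w_n)$. For $t\in Q=(0,\infty)^d$, let $m_j(t)$ be the
mean value of $v_j$ with respect to $\theta$ and $w_{d+1},\dots,w_n$. Each $m_j$
vanishes for large $|t|$. By the mean value property of $v$, the $m_j$ tend to the
constant $v(p)$ in $L^2_{loc}(Q)$. Derivatives in $\theta$ have mean zero, so
$\partial m_j/\partial t_l$ is the mean value of
$-2\overline{w}_l\,\partial v_j/\partial\overline{w}_l$. It follows that
$$\int_Q|\nabla m_j|^2dt\lesssim\int_\Delta|\dq v_j|^2_\tau\,dV_\tau\longrightarrow0 .$$
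For a unit vector $\xi\in Q$ and $y\geq1$, the Cauchy-Schwarz inequality along the
ray through $\xi$ gives
$$|m_j(y\xi)|^2\leq\int_1^\infty x^{1-d}\,dx\,\cdot
\int_1^\infty|\nabla m_j(x\xi)|^2x^{d-1}\,dx .$$
The first factor is finite because $d\geq3$. Integrating over $\xi$ and over
$1<y<2$, we see that $m_j\to0$ in $L^2(Q\cap\{1<|t|<2\})$. Hence $v(p)=0$.\qed

\subsection{Proof of Theorem \ref{thm:B}}
We first find a good resolution and a divisor $D\geq Z-E$, supported on $E$, with
\begin{equation}\label{eq:D}
\KK_X^s=\pi_*\KK_M(-D).
\end{equation}
Start with any good resolution. If $T=\emptyset$, then $D=Z-E$ works by
Theorem \ref{thm:Ks}. Otherwise choose a modification $\rho:M'\to M$ such that
$\pi\circ\rho$ is again good and $\mathcal{I}_T\cdot\OO_{M'}=\OO(-B)$ is
invertible. Put $Z'=\rho^*Z$ and $E'=|Z'|$. A function whose pull-back vanishes on
$B$ vanishes on $T$, so $\rho_*\OO(-B)=\mathcal{I}_T$. Logarithmic forms pull back
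to logarithmic forms, so $\rho^*\big(\KK_M(E)\big)\subset\KK_{M'}(E')$. Therefore
$$\rho^*\big(\KK_M(E-Z)\big)\otimes\OO(-B)=\KK_{M'}(-D)$$
for a divisor $D\geq Z'-E'$ supported on $E'$. By the projection formula and
Theorem \ref{thm:Ks}, the direct image of this sheaf on $X$ is $\KK_X^s$.
Replacing $M$ by $M'$, we obtain \eqref{eq:D}.

Put $\mathcal{S}=\KK_M(-D)$. The sheaves $\mathcal{R}^q$ have finite support, so
the Leray spectral sequence of $\mathcal{S}$ has $E_2^{p,q}=0$ when $p,q>0$. It
thus reduces to a long exact sequence
$$\cdots\to\Gamma(X,\mathcal{R}^{q-1})\to H^q(X,\KK_X^s)\overset{i}{\longrightarrow}
H^q(M,\mathcal{S})\to\Gamma(X,\mathcal{R}^q)\to H^{q+1}(X,\KK_X^s)\to\cdots$$
with $\mathcal{R}^{-1}=\mathcal{R}^0=0$. The edge map $i$ is therefore injective
for $q\leq1$. For $q\geq2$, its composition with
$H^q(M,\mathcal{S})\to H^q(M,\KK_M)$ equals, by naturality,
$$H^q(X,\KK_X^s)\longrightarrow H^q(X,\KK_X)\longrightarrow H^q(M,\KK_M).$$
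The first arrow is bijective because $\KK_X/\KK_X^s$ has finite support, and the
second by Theorem \ref{thm:van}. So $i$ is injective in every degree, and the long
sequence breaks up into short ones. By Theorem \ref{thm:F}, these are the
sequences of Theorem \ref{thm:B}.

If $D=Z-E$, the morphism of Lemma \ref{lem:incl} maps a fine resolution of
$\pi_*\mathcal{S}$ to the direct image of a fine resolution of $\mathcal{S}$, and
it is the identity on $\pi_*\mathcal{S}$. It therefore induces the edge map, so
$i$ is given by pulling back forms.\qed

\begin{rem}\label{rem:example}
The factor $\mathcal{I}_T$ in Theorem \ref{thm:Ks} is needed. Let
$X\subset\mathbb{P}^4$ be the closure of the zero set of
$P=z_1z_2z_3z_4+z_1^5+\dots+z_4^5$. Its only singular point is the origin. In the
chart $z=t\,(y_1,y_2,y_3,1)$, the blow-up of the origin is
$$y_1y_2y_3+tb=0,\qquad b=1+y_1^5+y_2^5+y_3^5,$$
and the other charts are symmetric to this one. Its singular points are nodes,
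located where $t$, $b$ and two of the $y_l$ vanish. Blowing them up gives a good
resolution with $Z=E$.

The form $\phi=z_4\operatorname{Res}(dz/P)$ pulls back to
$\pm\,dy_1\wedge dy_2\wedge dy_3/b$, the Poincar\'e residue of the displayed
hypersurface. In the other charts it is a holomorphic multiple of the
corresponding residue. Nodes are canonical singularities, so $\phi$ is a germ of
$\pi_*\KK_M=\pi_*\KK_M(E-Z)$. But it does not vanish at the triple point $y=0$,
$t=0$, so $\phi\notin\KK^s_{X,0}$.

No other good resolution changes this. Any two are dominated by a third, and
$\rho_*\KK_{M'}(E'-Z')=\KK_M(E-Z)$ for a morphism $\rho:M'\to M$ of good
resolutions.
\end{rem}

\end{document}
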